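\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt,itemsep=3pt,parsep=0pt,label={\upshape(\roman*)}]}
{\end{enumerate}}

\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\rr}{{\mathbb R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A direct factorization theorem for dg manifolds\\
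of finite positive amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Behrend, Liao and Xu that dg manifolds
of finite positive amplitude form a category of fibrant objects. We obtain the
factorization axiom in a stronger form: every morphism $\M\to\N$ extends to a
fibration $\M\times\K\to\N$, where $\K$ is a finite-dimensional acyclic complex
regarded as a dg manifold. The extension is given by two formulas, a difference
quotient for the base and a terminating exponential series for the fibers.
The proof uses no path spaces, homotopy transfer or resolutions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the foundations of derived differential geometry. That
subject remedies the lack of non-transverse fibered products of manifolds by
passing to a larger category in which homotopy fibered products exist; see, for
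instance, \cite{Spivak,Pridham,Carchedi}. One of the most concrete choices is the
category of dg manifolds of finite positive amplitude, studied by Behrend, Liao
and Xu \cite{BLX1} under the name of $L_\infty$-bundles.

An \emph{$L_\infty$-bundle} $\M=(M,L,\lambda)$ consists of a manifold $M$, a
graded vector bundle $L=L^1\oplus\dots\oplus L^n$ of finite rank, and a smooth
family $\lambda=(\lambda_k)_{k\ge0}$ of curved $L_\infty[1]$-structures on the
fibers of $L$. The zeros of the section $\lambda_0$ are the \emph{classical
points}, and each of them carries a \emph{tangent complex}
$T_xM\to L^1_x\to\dots\to L^n_x$. A \emph{weak equivalence} is a morphism which
is bijective on classical points and induces quasi-isomorphisms of all tangent
complexes. A \emph{fibration} is a morphism whose base map is a submersion and
whose linear part is surjective on every fiber. Our purpose is to give an
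elementary proof of the main theorem of \cite{BLX1}.

\begin{trivlist}
\item {\bf Theorem A} (Theorem~\ref{thm:main}). {\it With these weak equivalences
and fibrations, $L_\infty$-bundles form a category of fibrant objects.}
\end{trivlist}

The difficulty lies in factoring a morphism as a weak equivalence followed by a
fibration. For $k\ge0$, let $\K_k$ be the $L_\infty$-bundle with one coordinate
$u$ of degree $-k$, one coordinate $\xi$ of degree $-k-1$, and differential
$\xi\mapsto u$. We call a finite product of these a \emph{Koszul bundle}. If $\K$
is a Koszul bundle, the inclusion $\M\to\M\times\K$ at the origin is evidently a
weak equivalence. So the following theorem gives the factorization of every
morphism, and in particular of the diagonal $\M\to\M\times\M$.

\begin{trivlist}
\item {\bf Theorem B} (Theorem~\ref{thm:ext}). {\it Every morphism of
$L_\infty$-bundles $\M\to\N$ extends to a fibration $\M\times\K\to\N$, for some
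Koszul bundle $\K$.}
\end{trivlist}

We prove Theorem~B in two steps, one for each condition in the definition of a
fibration.

First, we make the base map a submersion by adding real parameters, one at a
time. Let $\Psi$ be any deformation of the given homomorphism of function
algebras, depending on a parameter $u\in\rr$ and chosen with no regard for the
differentials $Q$. Then
\[
\Psi+\xi\,\frac{\Psi Q-Q\Psi}{u}
\]
is a homomorphism of dg algebras, and it defines an extension to $\M\times\K_0$.

Second, we make the linear part surjective. Take sections $e_j$ spanning the
graded vector bundle of $\N$, and one factor $\K_{|e_j|}$ of $\K$ for each of
them. If $D$ is the differential of $\N\times\K$ and $\iota_j$ is contraction with
$e_j$, then
\[
\exp\Big[D,\sum\nolimits_j\xi_j\iota_j\Big]
\]
is a terminating series. It defines an automorphism of $\N\times\K$ which moves
$\N$ in every fiber direction.

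Let us compare this with earlier work. The proof in \cite{BLX1} factors the
diagonal. It puts an $L_\infty$-structure on the shifted tangent bundle, passes to
an infinite-dimensional curved $L_\infty[1]$-algebra over each path in $M$, and
returns to finite dimensions by the curved homotopy transfer theorem. The
transferred operations are then analyzed, and the weak equivalence is checked by a
spectral sequence. Pridham \cite{Pridham} places dg manifolds in a model category
whose weak equivalences are the quasi-isomorphisms of function algebras. He
outlines a path object, obtained from a tubular neighborhood of the diagonal by
freely adjoining generators to kill cohomology. To reach Theorem~A along that route one must
also compare the two notions of weak equivalence; their agreement is a theorem of
Carchedi \cite{Carchedi}, see also \cite{BLX2}. Jiang's recent analogue of
Theorem~A for $L_\infty$ spaces over a fixed dg manifold \cite{Jiang} again uses
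homotopy transfer. In our proof the intermediate object is a product. Thus there
is no $L_\infty$-structure to construct and no cohomology of a function algebra to
compute, and we only have to write down a map.

Several of the ingredients are borrowed. Enlarging the source by an acyclic
summand is the classical way to factor a chain map; for homotopy algebras over a
field, see Vallette \cite{Vallette} and Rogers \cite{Rogers}. For maps of ordinary
manifolds, a factorization by Koszul complexes and tubular neighborhoods is
described in the introduction of \cite{Carchedi}. The submersion in our first step
is the one used in transversality theory \cite[Chapter~2, \S3]{GP}. Lifting an
identity that holds modulo a nonzerodivisor, and dividing the error by it, is a
familiar device in commutative algebra \cite{Eisenbud}. The exponential in the
second step is Sullivan's formula for the cylinder of a free dg algebra
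\cite{Sullivan,Halperin}. The remaining axioms are verified in
Section~\ref{sec:cat}, in substance as in \cite{BLX1}; we include the arguments so
that no result of that paper has to be assumed. Our contribution is Theorem~B and
its proof by the two formulas above.

\subsection*{Notations and conventions}

Manifolds are smooth, finite-dimensional, Hausdorff and second countable. Graded
algebras are graded commutative $\rr$-algebras with unit, and differentials have
degree $+1$. We write $|b|$ for the degree of a homogeneous element, and
$[\,\cdot\,,\cdot\,]$ for the graded commutator. The fiber of a bundle $L$ at $x$ is
$L_x$. The differential of any $L_\infty$-bundle may be denoted by $Q$.

\section{Preliminaries}

\subsection{Categories of fibrant objects}

We use Brown's notion \cite{Brown}, in the form stated in \cite{BLX1}.

\begin{defn}\label{def:cfo}
A \emph{category of fibrant objects} is a category with a final object $\ast$,
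finite products, and two classes of morphisms, the weak equivalences and the
fibrations, for which the following hold. A morphism in both classes is called a
\emph{trivial fibration}.
\begin{items}
\item Isomorphisms are weak equivalences. Whenever two of $F$, $G$ and $GF$ are
weak equivalences, so is the third.
\item Fibrations include the isomorphisms and are closed under composition.
\item The pullback of a fibration along any morphism exists and is a fibration.
\item The pullback of a trivial fibration is a trivial fibration.
\item All morphisms to $\ast$ are fibrations.
\item Each morphism is of the form $G\circ i$, with $i$ a weak equivalence and
$G$ a fibration.
\end{items}
\end{defn}

\subsection{Three facts from differential topology}

The following statements are textbook material.

\begin{lem}\label{lem:top}
\leavevmode
\begin{items}
\item For every smooth map $f:M\to N$ there is a submersion
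$g:M\times\rr^m\to N$, for some $m$, such that $g(x,0)=f(x)$.
\item Every vector bundle $E$ over $N$ has finitely many sections which span all
of its fibers.
\item \textup{(Hadamard)} Let $W$ be a vector bundle over $M$, let
$\pr:M\times\rr\to M$ be the projection, and let $u$ be the coordinate on $\rr$. A
smooth section $a$ of $\pr^*W$ which vanishes at $u=0$ equals $ua'$ for a unique
smooth section $a'$.
\end{items}
\end{lem}

\begin{proof}
(i) Embed $N$ in some $\rr^m$, and let $r:U\to N$ be the retraction of a tubular
neighborhood; it is a submersion. Choose a smooth function $\varepsilon>0$ on $N$
such that $U$ contains the open ball of radius $\varepsilon(y)$ about each
$y\in N$. Put
\[
g(x,v)=r\Big(f(x)+\varepsilon(f(x))\,\frac{v}{\sqrt{1+\|v\|^2}}\Big).
\]
For fixed $x$, this is a diffeomorphism onto an open ball followed by $r$.

(ii) Embed the total space of $E$ in some $\rr^q$. Differentiating along the zero
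section makes $E$ a subbundle of $N\times\rr^q$. Project the $q$ constant basis
sections orthogonally onto $E$.

(iii) Take $a'(x,u)=\int_0^1(\partial_ua)(x,tu)\,dt$. Uniqueness holds because
the set $\{u\ne0\}$ is dense.
\end{proof}

\section{The category of $L_\infty$-bundles}\label{sec:cat}

\subsection{Algebras of functions}

We work with the usual dual description of $L_\infty$-structures and their
morphisms, which may be taken as the definition.

Let $L=L^1\oplus\dots\oplus L^n$ be a graded vector bundle over $M$. Then
$\A=\Sym L^\vee$ is a bundle of graded algebras, which has finite rank in each
degree and vanishes in positive degrees. An \emph{$L_\infty$-bundle}
$\M=(M,L,\lambda)$, of \emph{amplitude} $n$, is given by a smooth fiberwise
derivation $Q$ of $\A$ of degree $1$ with $Q^2=0$. The operation $\lambda_k$ is the
transpose of the component $L^\vee\to\Sym^kL^\vee$ of $Q$.

Let $\N=(N,E,\mu)$ be a second $L_\infty$-bundle, and write $\B=\Sym E^\vee$. A
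\emph{morphism} $F=(f,\phi):\M\to\N$ is a smooth \emph{base map} $f:M\to N$
together with a smooth family of homomorphisms of dg algebras
\[
F_x^*:\B_{f(x)}\longrightarrow\A_x,\qquad x\in M.
\]
Here $\phi_k$ is the transpose of the component $f^*E^\vee\to\Sym^kL^\vee$, and
$\phi_1:L\to f^*E$ is called the \emph{linear part} of $F$.

We write $\O(\M)=\Gamma(M,\A)$. This dg algebra is concentrated in degrees
$\le0$, and its degree zero part is $C^\infty(M)$. A morphism with base map $f$ is
the same thing as a homomorphism of dg algebras
\[
F^*:\O(\N)\longrightarrow\O(\M)
\]
which equals $f^*$ in degree zero. Indeed, such a homomorphism descends to the
fibers, because a section vanishing at $y\in N$ is a finite sum of sections
multiplied by functions vanishing at $y$.

\subsection{Weak equivalences and fibrations}

The final object $\ast$ is a point with the zero bundle. The \emph{classical
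locus} $\pi_0(\M)$ is the zero set of $\lambda_0\in\Gamma(M,L^1)$. The augmentation
$\A_x\to\rr$ is a chain map exactly when $\lambda_0(x)=0$, so
\begin{equation}\label{eq:points}
\pi_0(\M)=\Mor(\ast,\M).
\end{equation}

For any $x\in M$, put $T_x\M=T_xM\oplus L_x$, with $T_xM$ in degree zero. A
morphism $F=(f,\phi)$ induces the map
\[
T_xF=T_xf\oplus\phi_1|_x:T_x\M\longrightarrow T_{f(x)}\N,
\]
and this is compatible with composition. If $x$ is classical, then $T_x\M$ is the
\emph{tangent complex}
\[
T_xM\xrightarrow{\ \partial_x\lambda_0\ }L^1_x\xrightarrow{\ \lambda_1\ }
L^2_x\xrightarrow{\ \lambda_1\ }\cdots,
\]
where $\partial_x\lambda_0$ is the derivative of $\lambda_0$ at its zero $x$. In
this case $T_xF$ is a chain map. This follows by differentiating the identity
$\phi_1(\lambda_0)=\mu_0\circ f$ at $x$, and by evaluating the identity
$\phi_2(\lambda_0,\cdot\,)+\phi_1\lambda_1=\mu_1\phi_1$ at $x$.

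\begin{defn}
A morphism $F:\M\to\N$ is a \emph{fibration} if $T_xF$ is surjective for all
$x\in M$. It is a \emph{weak equivalence} if $\pi_0(\M)\to\pi_0(\N)$ is bijective
and $T_xF$ is a quasi-isomorphism for all $x\in\pi_0(\M)$.
\end{defn}

\begin{lem}\label{lem:easy}
Axioms \textup{(i)}, \textup{(ii)} and \textup{(v)} of Definition~\ref{def:cfo}
hold.
\end{lem}

\begin{proof}
Suppose that two of $F$, $G$ and $GF$ are weak equivalences. Then all three are
bijective on classical loci. In particular, every classical point of the source of
$G$ has the form $f(x)$ with $x$ classical. The chain rule
$T_x(GF)=T_{f(x)}G\circ T_xF$ now shows that the third morphism is a weak
equivalence. The other assertions are immediate from the chain rule and the
definitions.
\end{proof}

\subsection{Pullbacks}

\begin{prop}\label{prop:pullback}
Let $P=(p,\pi):\M\to\N$ be a fibration and let $F=(f,\phi):\M'\to\N$ be any
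morphism. Then $\N'=\M'\times_\N\M$ exists, and the projection $P':\N'\to\M'$ is a
fibration. If $P$ is a trivial fibration, so is $P'$.
\end{prop}

\begin{proof}
Write $\M'=(M',L',\lambda')$ and $\A'=\Sym L'^\vee$. Let $V=\ker\pi_1\subset L$.
Choose a graded complement of $\pi_1^\vee(p^*E^\vee)$ in $L^\vee$, and identify it
with $V^\vee$. The map
\begin{equation}\label{eq:free}
p^*\B\otimes\Sym V^\vee\longrightarrow\A,\qquad b\otimes c\longmapsto P^*(b)\,c,
\end{equation}
is an isomorphism of bundles of graded algebras. Indeed, it respects the
filtrations by powers of the augmentation ideals, which are finite in each degree,
and on the associated graded bundles it is the isomorphism
$\Sym(p^*E^\vee\oplus V^\vee)\cong\Sym L^\vee$.

Since $p$ is a submersion, $N'=M'\times_NM$ is a manifold and $N'\to M'$ is a
submersion. For $z=(x',x)\in N'$, form the pushout of dg algebras
\[
\C_z=\A'_{x'}\otimes_{\B_{p(x)}}\A_x .
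\]
By \eqref{eq:free}, $\C_z=\Sym(L'_{x'}\oplus V_x)^\vee$ as a graded algebra. The
differential is that of $\A'$ on $L'^\vee$, and on $V^\vee$ it is that of $\A$
followed by $F^*\otimes\id$. So it depends smoothly on $z$, and we obtain an
$L_\infty$-bundle $\N'$ over $N'$, with morphisms $P':\N'\to\M'$ and
$F':\N'\to\M$.

Two morphisms from an $L_\infty$-bundle to $\M'$ and to $\M$ which agree in $\N$
determine a unique smooth base map to $N'$. By the pushout property, they also
determine unique homomorphisms of dg algebras out of the fibers $\C_z$. These vary
smoothly, since their restrictions to $L'^\vee$ and $V^\vee$ do. Hence $\N'$ is the
fibered product. The linear part of $P'$ is the projection $L'\oplus V\to L'$, so
$P'$ is a fibration.

Now let $P$ be a trivial fibration. By \eqref{eq:points}, the map $\pi_0(P')$ is
a pullback of the bijection $\pi_0(P)$, and so it is bijective. Let $z=(x',x)$ be
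classical. The kernels of $T_zP'$ and $T_xP$ are both $\ker(T_xp)\oplus V_x$, and
the chain map $T_zF'$ restricts to the identity between them. A surjective chain
map is a quasi-isomorphism if and only if its kernel is acyclic. Therefore $T_zP'$
is a quasi-isomorphism, because $T_xP$ is.
\end{proof}

Taking $\N=\ast$, we see that products exist. The product $\M'\times\M$ has base
$M'\times M$, and its fiber algebras are the dg algebras $\A'_{x'}\otimes\A_x$.

\section{The factorization theorem}\label{sec:fact}

\subsection{Koszul bundles}

For $k\ge0$, let $\K_k$ be the $L_\infty$-bundle with
\[
\O(\K_0)=C^\infty(\rr)[\xi],\qquad \O(\K_k)=\rr[u,\xi]\quad(k\ge1),
\]
where $|u|=-k$ and $|\xi|=-k-1$, and the differential is given by $\xi\mapsto u$
and $u\mapsto0$. The square brackets denote free graded commutative algebras. For
$k=0$, the base is $\rr$ with coordinate $u$. For $k\geq1$, the base is a point.

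A \emph{Koszul bundle} $\K$ is a finite product of such objects. Setting all the
coordinates $u$ and $\xi$ equal to zero defines a morphism $i:\M\to\M\times\K$. We
say that $G:\M\times\K\to\N$ \emph{extends} $F:\M\to\N$ if $G\circ i=F$.

\begin{lem}\label{lem:we}
The morphism $i:\M\to\M\times\K$ is a weak equivalence.
\end{lem}

\begin{proof}
It suffices to treat $\K=\K_k$. This has a single classical point, where the
tangent complex is an isomorphism $\rr\to\rr$ in degrees $k$ and $k+1$. So
$\K_k\to\ast$ is a trivial fibration, and hence so is its pullback
$\M\times\K_k\to\M$. The section $i$ is a weak equivalence by two out of three.
\end{proof}

\subsection{The base map}

Every deformation of the base map can be realized by a morphism.

\begin{prop}\label{prop:base}
Let $F:\M\to\N$ be a morphism with base map $f$, and let $g:M\times\rr^m\to N$ be
a smooth map with $g(x,0)=f(x)$. Then $F$ extends to a morphism
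$G:\M\times\K_0^m\to\N$ with base map $g$.
\end{prop}

\begin{proof}
By adding one variable at a time, we reduce to the case $m=1$. Let
$A=\Gamma(M\times\rr,\pr^*\A)$, with $Q$ acting fiberwise. Then
$\O(\M\times\K_0)=A\oplus\xi A$, where $\xi^2=0$, and the differential is
\[
D(a+\xi a')=Qa+ua'-\xi\,Qa'.
\]

Choose a connection on each $E^k$. Parallel transport along $t\mapsto g(x,t)$
gives isomorphisms of graded algebras $\tau_{x,u}:\B_{g(x,u)}\to\B_{f(x)}$, which
are smooth in $(x,u)$ and satisfy $\tau_{x,0}=\id$. Define
\[
\Psi:\O(\N)\longrightarrow A,\qquad
(\Psi b)(x,u)=F^*_x\,\tau_{x,u}\big(b(g(x,u))\big).
\]
This is a homomorphism of graded algebras. It equals $g^*$ in degree zero, and it
restricts to the chain map $F^*$ at $u=0$. So by Lemma~\ref{lem:top}(iii) there is
a unique linear map $\chi:\O(\N)\to A$ of degree $1$ such that
\[
\Psi Q-Q\Psi=u\chi .
\]
We have
\begin{equation}\label{eq:chi}
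\chi(bc)=\chi(b)\Psi(c)+(-1)^{|b|}\Psi(b)\chi(c),\qquad Q\chi+\chi Q=0.
\end{equation}
Indeed, both identities hold for $\Psi Q-Q\Psi$, by the Leibniz rule and by
$Q^2=0$, and multiplication by $u$ is injective on $A$ and commutes with $Q$.

Now put
\[
G^*=\Psi+\xi\chi .
\]
The first identity in \eqref{eq:chi} says that $G^*$ is multiplicative. The second
gives
\[
DG^*=Q\Psi+u\chi-\xi\,Q\chi=\Psi Q+\xi\,\chi Q=G^*Q .
\]
In degree zero, $\chi$ vanishes because $A^1=0$, so $G^*=g^*$ there. Setting
$u=\xi=0$ gives back $F^*$.
\end{proof}

\subsection{The linear part}

The linear part can be made surjective without changing the base map.

\begin{prop}\label{prop:fiber}
Let $F:\M\to\N$ be a morphism with base map $f$. There is a Koszul bundle $\K$
whose base is a point, and an extension $G:\M\times\K\to\N$ of $F$, such that $G$
has base map $f$ and surjective linear part.
\end{prop}

\begin{proof}
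By Lemma~\ref{lem:top}(ii), there are homogeneous sections $e_1,\dots,e_r$ of $E$
which span every fiber. Let $k_j\ge1$ be the degree of $e_j$, and let
$\K=\K_{k_1}\times\dots\times\K_{k_r}$, with coordinates $u_j,\xi_j$. Write $D$
for the differential of
\[
C=\O(\N\times\K)=\O(\N)[u_1,\xi_1,\dots,u_r,\xi_r],
\]
and let $J\subset C$ be the ideal generated by all the $u_j$ and $\xi_j$.

Let $\iota_j$ be contraction with $e_j$. This is the derivation of $C$ of degree
$k_j$ which sends $\beta\in\Gamma(N,E^\vee)$ to $\langle\beta,e_j\rangle$, and
which kills $C^\infty(N)$ and the coordinates of $\K$. The derivation
$s=\sum_j\xi_j\iota_j$ has degree $-1$. Hence
\begin{equation}\label{eq:theta}
\theta=Ds+sD=\sum_j\Big(u_j\,\iota_j+(-1)^{k_j+1}\xi_j\,[D,\iota_j]\Big)
\end{equation}
is a derivation of degree zero, and it commutes with $D$.

The derivation $\theta$ maps $C$ into $J$ and kills the coordinates of $\K$. So
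$\theta(J^l)\subset J^{l+1}$, and $\theta^l(C)\subset J^l$, for all $l\ge1$. Since
$J^l$ is concentrated in degrees $\le-l$, the operator $\theta^l$ vanishes in all
degrees $>-l$. Therefore the series $e^\theta=\sum_l\theta^l/l!$ terminates on each
graded piece of $C$. It defines an automorphism of the dg algebra $C$, which is the
identity in degree zero and modulo $J$. Let $\Theta$ be the corresponding
automorphism of $\N\times\K$. Its base map is $\id_N$, and $\Theta\circ i=i$. It
follows that the composition
\[
G:\ \M\times\K\xrightarrow{\ F\times\id\ }\N\times\K\xrightarrow{\ \Theta\ }
\N\times\K\xrightarrow{\ \pr\ }\N
\]
extends $F$ and has base map $f$.

For $\beta\in\Gamma(N,E^\vee)$, equation \eqref{eq:theta} gives
\[
e^\theta\beta\equiv\beta+\sum_j\langle\beta,e_j\rangle\,u_j
\quad\text{modulo }J^2+(\xi_1,\dots,\xi_r).
\]
So the coefficient of the generator $u_j$ in $G^*\beta$ is
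$f^*\langle\beta,e_j\rangle$. In other words, the linear part of $G$ at $x\in M$
sends the basis vector dual to $u_j$ to $e_j(f(x))$. These vectors span
$E_{f(x)}$.
\end{proof}

\subsection{Proof of Theorems A and B}

\begin{thm}\label{thm:ext}
Every morphism of $L_\infty$-bundles $F:\M\to\N$ extends to a fibration
$G:\M\times\K\to\N$, for some Koszul bundle $\K$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:top}(i) and Proposition~\ref{prop:base}, $F$ extends to a
morphism $\M\times\K_0^m\to\N$ whose base map is a submersion. Applying
Proposition~\ref{prop:fiber} to this morphism gives a further extension, which has
the same base map and has surjective linear part. This is a fibration.
\end{proof}

\begin{thm}\label{thm:main}
$L_\infty$-bundles form a category of fibrant objects.
\end{thm}

\begin{proof}
Axioms (i), (ii) and (v) are Lemma~\ref{lem:easy}. Axioms (iii) and (iv), and the
existence of finite products, follow from Proposition~\ref{prop:pullback}. For
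axiom (vi), write $F=G\circ i$ with $G$ as in Theorem~\ref{thm:ext}. Then $G$ is a
fibration, and $i$ is a weak equivalence by Lemma~\ref{lem:we}.
\end{proof}

\subsection{Further remarks}

\begin{ex}
Let $\M$ be the derived zero locus of a smooth function $h:\rr\to\rr$. Thus
$\O(\M)=C^\infty(\rr)[\eta]$, with $|\eta|=-1$ and $Q\eta=h(x)$. Apply the two
steps to the identity of $\M$, using $g(x,u_0)=x+u_0$, the trivial connection, and
the constant section dual to $\eta$. The result is the fibration
$G:\M\times\K_0\times\K_1\to\M$ with
\[
G^*x=x+u_0,\qquad
G^*\eta=\eta+\frac{h(x+u_0)-h(x)}{u_0}\,\xi_0+u_1 .
\]
One sees directly that $DG^*\eta=h(x+u_0)=G^*Q\eta$.
\end{ex}

\begin{rmk}
Let $\M$ have amplitude $n$. Applied to the diagonal, Theorem~\ref{thm:ext} gives
a path object
\[
\M\longrightarrow\M\times\K\longrightarrow\M\times\M
\]
of amplitude at most $n+1$, the same bound as for the derived path space of
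\cite{BLX1}. In general our path object has larger dimension and rank than theirs.
The further properties which \cite{BLX1} establishes for that particular model,
such as its independence of the chosen connections near the constant paths, are
not part of Theorem~A, and we do not reprove them.
\end{rmk}

\end{document}
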